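\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Que}{Question}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ox}{\otimes}
\newcommand{\wt}{\widetilde}

\title{Compression and ideals of ghosts in uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Guo, Qian and Wang: for the Cartesian squares of a sequence of expander graphs, the ideal of the uniform Roe algebra generated by the averaging projection is not the intersection of a geometric ideal with the ghost ideal. We compress operators to the functions that are constant in the first variable. Two algebraic identities then reduce the theorem to the elementary fact that a ghost of finite propagation is compact. No rank invariant, diagonal cutoff or counting argument is needed. We also include short proofs of their two companion theorems.
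\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a discrete metric space of bounded geometry. The operators of finite propagation on $\ell^2(X)$ form a $*$-algebra, whose norm closure is the uniform Roe algebra $C^*_u(X)$. This algebra has two distinguished ideals: the compact operators $\K$, and the ideal $\G$ of \emph{ghosts}, the elements whose matrix entries vanish at infinity. All ideals in this paper are closed and two-sided, and $\langle\,\cdot\,\rangle$ denotes the generated ideal.

X.~Chen and Q.~Wang \cite{CW04} classified the \emph{geometric} ideals, those that are the closure of their finite propagation elements. These are the ideals $I(U)$ attached to the invariant open sets $U\subseteq\beta X$. Under Yu's Property A there are no other ideals \cite{CW05}. Without Property A, J.~Roe and R.~Willett \cite{RW14} showed that $\G\ne\K$, and then $\G$ is not geometric.

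For general spaces, Q.~Wang and J.~Zhang \cite{WZ25} introduced the \emph{ghostly} ideals $\wt I(U)$, of which $\G=\wt I(X)$ is the basic example. They showed that every ideal $J$ lies between $I(U(J))$ and $\wt I(U(J))$, where $J\cap\ell^\infty(X)=C_0(U(J))$. They also asked the following \cite[Question 8.1]{WZ25}; we use the formulation of \cite{GQW}.

\begin{Que}
Can each ideal $J$ of $C^*_u(X)$ be written as $I(W)\cap\wt I(U(J))$, with $W\supseteq U(J)$ open and invariant?
\end{Que}

Recently, L.~Guo, J.~Qian and Q.~Wang gave a negative answer \cite[Theorem 1.1]{GQW}. Our purpose is to give a simpler proof of their theorem, which reads as follows.

\begin{Thm}[Guo--Qian--Wang; see Theorem \ref{thm: main}]\label{thm: A}
Let $(E_n)$ be an expander sequence of finite connected $d$-regular graphs, and let $p_n$ be the projection onto the constants in $\ell^2(E_n)$. Give $E_n\times E_n$ the $\ell^1$-metric and form the coarse disjoint union $X=\bigsqcup_n(E_n\times E_n)$. Put $P=\bigoplus_n(p_n\ox p_n)$ and $J_P=\langle P\rangle$. Then $\K\subsetneq J_P\subsetneq\G$, $U(J_P)=X$, and
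$$J_P\ne I\cap\G\quad\text{for every geometric ideal } I \text{ of } C^*_u(X).$$
\end{Thm}

The only earlier proof that we know is the one in \cite{GQW}, which has three stages. First, an invariant built from singular values, the $\varepsilon$-ultrarank, is shown to be finite on $J_P$. Next, truncation results from \cite{CW04} produce a diagonal projection $\chi_B\in I$ for which $B$ has large density. Finally, an eigenvalue count shows that $\chi_BQ\chi_B\in I\cap\G$ has infinite ultrarank, where $Q=\bigoplus_n(p_n\ox1)$.

We use none of these stages. Put $E=\bigsqcup_nE_n$ and $p=\bigoplus_np_n$, and let $V$ be the natural isometry of $\ell^2(E)$ onto the range of $Q$. The compression $\Phi(T)=V^*TV$ preserves finite propagation and satisfies
$$\Phi(TQ)=\Phi(T),\qquad \Phi(APB)=\Phi(A)\,p\,\Phi(B).$$
If $J_P=I\cap\G$, these identities show that $\Phi$ sends each finite propagation element of $I$ to a ghost of finite propagation, which is compact. Such elements cannot approximate $P$, because $\Phi(P)=p$ is not compact.

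The example, and the idea of multiplying by $Q$ to pass from $I$ to $I\cap\G$, come from \cite{GQW}. The isometry $V$ is also known. T.~Zhang \cite{Zha26} used the same averaging over expander fibers, with cycles as the base, to realize one uniform Roe algebra as a corner of ghosts in another; he points to \cite[Proposition 5.5]{BFV24} for a related earlier construction. The last step of our argument is the classical reason why the ghost ideal of an expander is not geometric; see \cite[Remark 6.5]{CW04}. Our contribution is the reduction of Theorem \ref{thm: A} to that step.

For completeness we also prove the two companion results \cite[Theorems 1.2 and 1.3]{GQW}. Neither is used for Theorem \ref{thm: A}. The first again comes from the compactness of finite propagation ghosts.

\begin{Thm}[Guo--Qian--Wang; see Theorem \ref{thm: diagonal}]\label{thm: B}
With $X$ and $Q$ as above, let $P_\Delta$ be the direct sum of the averaging projections of the diagonals of the blocks. The blocks of $P_\Delta$ have rank $1$ and those of $Q$ have rank $\#E_n\to\infty$, yet $QC^*_u(X)P_\Delta\subseteq\K$. Hence $\langle P_\Delta\rangle\cap\langle Q\rangle=\K$ and $P_\Delta\notin\langle Q\rangle$.
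\end{Thm}

For the second we keep the outline of \cite{GQW} and shorten its steps. The terminology is recalled in Section \ref{sec: positive}.

\begin{Thm}[Guo--Qian--Wang; see Theorems \ref{thm: generation} and \ref{thm: classification}]\label{thm: C}
Let $X$ be a coarse disjoint union of asymptotic expanders, with averaging projection $P$.
\begin{itemize}
\item[(1)] The equality $\G=\langle P\rangle$ holds exactly when all ghosts have finite ultrarank and $X$ has zero-density Property A.
\item[(2)] When it holds, the Question has a positive answer for every nonzero ideal of $C^*_u(X)$.
\end{itemize}
\end{Thm}

Section \ref{sec: prelim} fixes notation and recalls the standard facts we need. Section \ref{sec: counter} contains the proof of Theorem \ref{thm: A}. Sections \ref{sec: diagonal} and \ref{sec: positive} treat Theorems \ref{thm: B} and \ref{thm: C}.

\section{Preliminaries and ghosts of finite propagation}\label{sec: prelim}

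In this section, we collect standard material; see \cite{Roe03} and \cite[Section 5]{WY12}.

\subsection{Uniform Roe algebras and their ideals}

All spaces have bounded geometry, meaning that $N_R=\sup_x\#B(x,R)$ is finite for each $R$. We write $T(x,y)$ for the matrix entries of a bounded operator $T$ on $\ell^2(X)$, and $\chi_B$ for the projection onto $\ell^2(B)$. The operator $T$ has \emph{propagation at most $R$} if $T(x,y)=0$ whenever $d(x,y)>R$. The operators of finite propagation form the dense subalgebra $\IC_u[X]$ of $C^*_u(X)$. An ideal $I$ is \emph{geometric} if $I\cap\IC_u[X]$ is dense in $I$.

An element $T\in C^*_u(X)$ is a \emph{ghost} if, for each $\varepsilon>0$, only finitely many of its entries have modulus at least $\varepsilon$. The ghosts form an ideal $\G$, and $\G\cap\ell^\infty(X)=\K\cap\ell^\infty(X)=C_0(X)$. Since $C^*_u(X)$ contains the matrix units, each of its nonzero ideals contains $\K$.

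A \emph{coarse disjoint union} is a space $X=\bigsqcup_nX_n$ with finite blocks such that $d(X_n,X\setminus X_n)\to\infty$. On such a space, an operator of finite propagation has only finitely many nonzero entries joining different blocks. So every $T\in C^*_u(X)$ is a compact perturbation of $\bigoplus_nT_n$, where $T_n=\chi_{X_n}T\chi_{X_n}$, and $\|T+\K\|=\limsup_n\|T_n\|$.

\subsection{Ghosts of finite propagation}

The next lemma is well known.

\begin{Lem}\label{lem: ghost}
A ghost of finite propagation is compact.
\end{Lem}

\begin{proof}
Let $T$ be a ghost of propagation at most $R$. Delete its finitely many entries of modulus at least $\varepsilon$. What remains has at most $N_R$ nonzero entries in each row and column, so its norm is at most $N_R\varepsilon$ by the Schur test. Thus $T$ is a limit of finite rank operators.
\end{proof}

\section{Counterexample via compression}\label{sec: counter}

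In this section, we define the compression map and use it to prove Theorem \ref{thm: A}.

\subsection{The compression map}

Let $(E_n)$, $X$ and $p_n$ be as in Theorem \ref{thm: A}, and let $E=\bigsqcup_nE_n$ be a coarse disjoint union. By the definition of an expander, $\#E_n\to\infty$ and the graph Laplacians $L_n$ have spectrum in $\{0\}\cup[\gamma,2d]$ for a fixed $\gamma>0$. The operators
$$p=\bigoplus_np_n,\qquad Q=\bigoplus_n(p_n\ox1),\qquad P=\bigoplus_n(p_n\ox p_n)$$
are the projections onto the kernels of $\bigoplus_nL_n$, $\bigoplus_n(L_n\ox1)$ and $\bigoplus_n(L_n\ox1+1\ox L_n)$. Each of the latter has propagation one and has $0$ as an isolated point of its spectrum. Functional calculus therefore gives $p\in C^*_u(E)$ and $P,Q\in C^*_u(X)$. The three projections have infinite rank, and their entries on the $n$-th block lie in $[0,1/\#E_n]$. So they are non-compact ghosts.

Let $\xi_n=(\#E_n)^{-1/2}1_{E_n}$. Define an isometry $V\colon\ell^2(E)\to\ell^2(X)$ and a linear contraction $\Phi$ by
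$$V\eta=\xi_n\ox\eta\quad(\eta\in\ell^2(E_n)),\qquad \Phi(T)=V^*TV.$$
Since $V^*V=1$, $VV^*=Q$ and $VpV^*=P$, all operators $T,A,B$ on $\ell^2(X)$ satisfy
\begin{equation}\label{eq: identities}
\Phi(TQ)=\Phi(T),\qquad \Phi(APB)=\Phi(A)\,p\,\Phi(B).
\end{equation}

\begin{Lem}\label{lem: propagation}
$\Phi$ maps $\IC_u[X]$ into $\IC_u[E]$, and hence $C^*_u(X)$ into $C^*_u(E)$.
\end{Lem}

\begin{proof}
Let $T$ have propagation at most $R$. For $b,c\in E_n$, the vectors $V\delta_b$ and $V\delta_c$ are supported on $E_n\times\{b\}$ and $E_n\times\{c\}$, which are at distance $d(b,c)$. So $\Phi(T)(b,c)=0$ if $d(b,c)>R$. Like $T$, the operator $\Phi(T)$ has only finitely many nonzero entries joining different blocks.
\end{proof}

\subsection{The product-expander counterexample}

\begin{Thm}\label{thm: main}
If $I$ is a geometric ideal of $C^*_u(X)$ with $I\cap\G\subseteq J_P$, then $P\notin I$. In particular, no geometric ideal $I$ satisfies $J_P=I\cap\G$. Moreover, $\K\subsetneq J_P\subsetneq\G$ and $U(J_P)=X$.
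\end{Thm}

\begin{proof}
The ideal $J_P$ is the closed span of the products $APB$ with $A,B\in C^*_u(X)$. As $p$ is a ghost, \eqref{eq: identities} and Lemma \ref{lem: propagation} show that $\Phi(J_P)$ lies in the ghost ideal of $C^*_u(E)$.

Let $S\in I$ have finite propagation. Since $Q$ is a ghost, $SQ\in I\cap\G\subseteq J_P$, so $\Phi(S)=\Phi(SQ)$ is a ghost. It has finite propagation by Lemma \ref{lem: propagation}, and is therefore compact by Lemma \ref{lem: ghost}. Such $S$ are dense in $I$, so every element of $\Phi(I)$ is compact. But $\Phi(P)=p$ is not compact. Hence $P\notin I$.

Taking $I=C^*_u(X)$, we get $J_P\ne\G$. Since $P$ is a non-compact ghost, $\K\subsetneq J_P\subseteq\G$. Intersecting with $\ell^\infty(X)$ gives $J_P\cap\ell^\infty(X)=C_0(X)$, that is, $U(J_P)=X$.
\end{proof}

This completes the proof of Theorem \ref{thm: A}. The same argument also covers the smaller ideals.

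\begin{Cor}
No ideal $J$ with $\K\subsetneq J\subseteq J_P$ has the form $I\cap\G$ with $I$ geometric.
\end{Cor}

\begin{proof}
Suppose that $J=I\cap\G$. We have just seen that $\Phi(I)$ then consists of compact operators. For $T\in I$, the operator $(TV)^*TV=\Phi(T^*T)$ is compact, and hence so is $TP=TVpV^*$. Thus $J=I\cap J_P=IJ_P\subseteq\K$, a contradiction.
\end{proof}

\section{Lower rank without ideal inclusion}\label{sec: diagonal}

We keep the notation of Section \ref{sec: counter}. Let $\Delta=\{(a,a)\mid a\in E\}\subseteq X$, and let $P_\Delta$ be the projection on $\ell^2(X)$ obtained by transporting $p$ along $a\mapsto(a,a)$. This map doubles distances within blocks, so $P_\Delta$ is a non-compact ghost in $C^*_u(X)$. The blocks of $P_\Delta$ and $Q$ are projections of ranks $1$ and $\#E_n$, which is the assertion about ultraranks in \cite[Theorem 1.2]{GQW}. Since $P_\Delta=\chi_\Delta P_\Delta$, the rest of Theorem \ref{thm: B} follows from the next statement.

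\begin{Thm}\label{thm: diagonal}
We have $QC^*_u(X)\chi_\Delta\subseteq\K$, and hence $\langle Q\rangle\cap\langle\chi_\Delta\rangle=\K$.
\end{Thm}

\begin{proof}
It suffices to show that $QS\chi_\Delta$ is compact when $S$ is block-diagonal of propagation at most $R$. Now $Q$ does not move the second coordinate, so $S^*QS$ moves it by at most $2R$. On $\Delta$ the two coordinates agree. Therefore the ghost $\chi_\Delta S^*QS\chi_\Delta=(QS\chi_\Delta)^*(QS\chi_\Delta)$ has propagation at most $4R$, and is compact by Lemma \ref{lem: ghost}. The second assertion follows because the intersection of two ideals is their product.
\end{proof}

\section{Ideals when the ghost ideal is generated by $P$}\label{sec: positive}

In this section, we prove Theorem \ref{thm: C}. Now $X=\bigsqcup_nX_n$ is a coarse disjoint union with $\#X_n\to\infty$. We write $uv^*$ for the rank-one operator given by two column vectors, and put $\xi_n=(\#X_n)^{-1/2}1_{X_n}$ and $P=\bigoplus_n\xi_n\xi_n^*$. We assume that $P\in C^*_u(X)$. By \cite[Theorem 6.1]{KLVZ21}, this is equivalent to $(X_n)$ being a sequence of asymptotic expanders. The truncation of vectors, the diagonal selection of blocks and the use of blockwise constant functions below are adapted from \cite[Section 5]{GQW}.

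\subsection{Finite ultrarank and zero-density Property A}

An operator $T\in C^*_u(X)$ has \emph{finite ultrarank} if, for each $\varepsilon>0$, the number of singular values of $T_n$ above $\varepsilon$ is bounded in $n$. Equivalently, $\bigoplus_nT_n$ is a norm limit of bounded block-diagonal operators, each with blocks of uniformly bounded rank. This is the condition written $T\preceq P$ in \cite{GQW}, since a sequence is bounded exactly when it is bounded along every free ultrafilter.

Call $Y\subseteq X$ \emph{null} if $\#(Y\cap X_n)/\#X_n\to0$. Finite unions and bounded neighborhoods of null sets are null. The space $X$ has \emph{zero-density Property A} if every null set has Property A. A space of bounded geometry has Property A if and only if all its ghosts are compact (\cite[Proposition 11.43]{Roe03} and \cite[Theorem 1.3]{RW14}). The ghosts on $Y$ are the elements of $\chi_Y\G\chi_Y$, and $T\chi_Y$ is compact exactly when $\chi_YT^*T\chi_Y$ is. So zero-density Property A is equivalent to
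\begin{equation}\label{eq: Z}
T\chi_Y,\ \chi_YT\in\K\quad\text{for all }T\in\G\text{ and all null }Y.
\end{equation}

\begin{Thm}\label{thm: generation}
$\G=\langle P\rangle$ if and only if every ghost has finite ultrarank and \eqref{eq: Z} holds.
\end{Thm}

\begin{proof}
$(\Rightarrow)$: The ideal $\langle P\rangle$ is the closed span of $\K$ and the operators $APB$ with $A,B\in\IC_u[X]$ block-diagonal. The blocks of $APB$ have rank at most one. If $Y$ is null, then $B\chi_Y=\chi_{Y'}B\chi_Y$ for a null set $Y'$, and $P\chi_{Y'}$ is compact because $\|\chi_{Y'}\xi_n\|\to0$. So $APB\chi_Y$ is compact. Both conditions follow on taking closed spans and adjoints.

$(\Leftarrow)$: Let $T\in\G$, which we may take block-diagonal. For vectors $u_n\in\ell^2(X_n)$ of norm at most one, put $\Theta_u=\bigoplus_nu_n\xi_n^*$. We claim that $T\Theta_u\in\langle P\rangle$. Set
$$B_{n,k}=\{x\in X_n\mid |(Tu_n)(x)|>k\,\xi_n(x)\},\qquad\text{so that}\quad \#B_{n,k}\le k^{-2}\|T\|^2\,\#X_n.$$
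Then $\sup_n\|\chi_{B_{n,k}}T\|\to0$ as $k\to\infty$. Indeed, $B_{n,k}$ is empty for fixed $n$ and large $k$, so otherwise there would be strictly increasing sequences $n_j$ and $k_j$ with $\inf_j\|\chi_{B_{n_j,k_j}}T\|>0$. The null set $\bigcup_jB_{n_j,k_j}$ would then violate \eqref{eq: Z}. Now $(1-\chi_{B_{n,k}})Tu_n=f_k\xi_n$ for a function $f_k$ on $X$ bounded by $k$. Thus $f_kP\to T\Theta_u$ in norm, which proves the claim.

The claim applies to $T^*$ as well, so
$$T\Big(\bigoplus_nu_nv_n^*\Big)T=(T\Theta_u)(T^*\Theta_v)^*\in\langle P\rangle.$$
By finite ultrarank and the singular value decomposition, $T^*$ is in the closed span of the operators $\bigoplus_nu_nv_n^*$. Hence $TT^*T\in\langle P\rangle$. The image $t$ of $T$ in $C^*_u(X)/\langle P\rangle$ therefore satisfies $(t^*t)^2=0$, so $t=0$.
\end{proof}

\subsection{The classification of ideals}

For an invariant open set $U\subseteq\beta X$, the ideal $I(U)$ is generated by $C_0(U)\subseteq\ell^\infty(X)$. The ideal $\wt I(U)$ consists of those $T\in C^*_u(X)$ for which, for every $\varepsilon>0$, the closure in $\beta X$ of $\{x\mid |T(x,y)|\ge\varepsilon\text{ for some }y\}$ lies in $U$. We use two published results. For every ideal $J$, the set $U(J)$ is open and invariant, and $J=I(U(J))$ if $J$ is geometric \cite{CW04}. For every ideal $J$, we have $I(U(J))\subseteq J\subseteq\wt I(U(J))$ \cite[Theorem 4.4]{WZ25}.

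The next lemma is proved in \cite[Lemma 5.6]{GQW} under the hypothesis $\G=\langle P\rangle$. We need only \eqref{eq: Z}.

\begin{Lem}\label{lem: sum}
If \eqref{eq: Z} holds, then $\wt I(U)=I(U)+\G$ for every invariant open set $U\supseteq X$.
\end{Lem}

\begin{proof}
Let $\cN$ be the closure of $\bigcup_{Y\text{ null}}\chi_Y\IC_u[X]\chi_Y$. This is an ideal containing $\K$, and the projections $\chi_Y$ form an approximate unit for it. So the canonical $*$-homomorphism $\lambda$ from $C^*_u(X)$ to the multiplier algebra of $\cN/\K$ satisfies $\|\lambda(S)\|=\sup_{Y}\|\chi_YS+\K\|$. Taking sets $Y$ with one point in each block, we see that $\ker\lambda\subseteq\G$. Hence
\begin{equation}\label{eq: distance}
\|S+\G\|\le\|\lambda(S)\|=\sup_{Y\text{ null}}\ \limsup_n\|\chi_YS_n\|\qquad(S\in C^*_u(X)).
\end{equation}

Clearly $I(U)+\G\subseteq\wt I(U)$. Suppose that some $T\in\wt I(U)$, which we may take block-diagonal, has distance greater than $\varepsilon>0$ from the closed ideal $I(U)+\G$. Let $B_k=\{x\mid |T(x,y)|<1/k\text{ for all }y\}$. Then $1-\chi_{B_k}\in I(U)$, so $\|\chi_{B_k}T+\G\|>\varepsilon$. By \eqref{eq: distance}, there are $n_1<n_2<\cdots$ and sets $Y_k\subseteq B_k\cap X_{n_k}$ with $\#Y_k\le\#X_{n_k}/k$ and $\|\chi_{Y_k}T\|>\varepsilon$. Then $Y=\bigcup_kY_k$ is null, and $\chi_YT$ is a non-compact ghost. This contradicts \eqref{eq: Z}, applied to $\chi_YT$.
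\end{proof}

\begin{Thm}\label{thm: classification}
Suppose that $\G=\langle P\rangle$, and let $J$ be a nonzero ideal. Then $J=I(W)\cap\wt I(U(J))$ for some invariant open set $W\supseteq U(J)$.
\end{Thm}

\begin{proof}
Put $U=U(J)\supseteq X$. Let $I$ be the ideal generated by $C_0(U)$ and by the functions $f\in\ell^\infty(X)$ that are constant on each block and satisfy $fP\in J$. Its generators are diagonal, so $I$ is geometric, and $I=I(W)$ with $W=U(I)\supseteq U$.

Both $I$ and $J$ contain $\K$. Modulo $\K$, every operator $PTP$ equals $fP$ for a blockwise constant $f$, which gives $PJP\subseteq I$. Blockwise constant functions are central modulo $\K$, which gives $PIP\subseteq J$. Since $\G=\langle P\rangle$, every ideal $L$ satisfies $L\cap\G=\G L\G=\langle PLP\rangle$. Therefore $I\cap\G=J\cap\G$.

By Theorem \ref{thm: generation} and Lemma \ref{lem: sum}, we have $I(U)\subseteq J\subseteq\wt I(U)=I(U)+\G$. As $I(U)\subseteq I$, it follows that
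\[J=I(U)+(J\cap\G)=I(U)+(I\cap\G)=I\cap\wt I(U).\qedhere\]
\end{proof}

\end{document}
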